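\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Length}{\operatorname{Length}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Chord-arc estimates of optimal order for\\ branched minimal surfaces of finite index}
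\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a complete minimal surface in $\R^3$ with Morse index at most $I$ and total branching order at most $B$, and put $\Lambda=\frac12(3I+2B+3)$. We prove that each component of its intersection with a ball of radius $R$ has intrinsic inradius at most $(1+\frac12\sqrt{\log\Lambda})R$ and intrinsic diameter at most $C\Lambda R$, with $C$ universal. The earlier bounds of Meeks and P\'erez have orders $\Lambda^{1/2}$ and $\Lambda^{3/2}$, and the second one allows paths in the ball of radius $2R$. We construct examples showing that neither of our two orders in $\Lambda$ can be lowered, even for unbranched surfaces. The proofs rest on a Gaussian lower bound for the volume of a minimal submanifold of a ball, and on a linear bound for the length of every spherical section of a minimal surface.
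\end{abstract}

\section{Introduction}

Let $f\colon\Sigma\to\R^3$ be a complete, connected minimal surface with finitely many branch points, and let $\Delta+|A|^2$ be its Jacobi operator. The index of $f$ is the supremum of the dimensions of the spaces of compactly supported functions on which
\[
\int_\Sigma\left(|\nabla\phi|^2-|A|^2\phi^2\right)
\]
is negative definite. For one-sided surfaces one uses odd functions on the two-sided cover. As in~\cite{MP}, $\cM(I,B)$ denotes the class of such surfaces with index at most $I$ and total branching order at most $B$. By work of Fischer-Colbrie~\cite{FC} and Ros~\cite{Ros}, they have finite total curvature. We set
\[
\Lambda=\tfrac12(3I+2B+3).
\]

Suppose that $f(p_0)=\vec 0$. Let $\Omega_R$ be the component of $f^{-1}(\ov\B(R))$ containing $p_0$, where $\ov\B(R)$ is the closed ball of radius $R$ about the origin, and let $d_{\Omega_R}$ be the distance measured by paths in $\Omega_R$. Meeks and P\'erez~\cite[Proposition 4.1]{MP} proved that, unless $f$ is an embedded plane, all $p,q\in\Omega_R$ satisfy
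\begin{equation}\label{old}
d_{\Omega_R}(p,\partial\Omega_R)<\Lambda^{1/2}R,\qquad
d_{\Omega_{2R}}(p,q)<\left(8\Lambda^{3/2}+2\pi\Lambda-20\Lambda^{1/2}-\tfrac\pi2\right)R.
\end{equation}
They developed these estimates for their structure theory of constant mean curvature surfaces of finite index. We know of no later improvement of~\eqref{old}.

Our main result, Theorem~\ref{main}, replaces~\eqref{old} by
\begin{equation}\label{new}
d_{\Omega_R}(p,\partial\Omega_R)\le\left(1+\tfrac12\sqrt{\log\Lambda}\right)R,\qquad
d_{\Omega_R}(p,q)\le C\Lambda R,
\end{equation}
with $C$ universal. The second estimate requires no enlargement of the ball. If a slightly larger ball is allowed, we get the explicit bound $d_{\Omega_{\sqrt2R}}(p,q)\le6(\Lambda+1)R$. Theorem~\ref{sharp} shows that the orders in~\eqref{new} are optimal. The best diameter constant is comparable to $I+B+1$ for all $I$ and $B$, and the best inradius constant for unbranched surfaces is comparable to $\sqrt{\log(I+2)}$.

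Several related results have appeared since~\cite{MP}. Florit-Simon~\cite{FS} obtained an asymptotic chord-arc estimate for minimal submanifolds of finite density, valid beyond a radius that depends on the submanifold. Topping~\cite{Top} and Miura~\cite{Miu} proved that the extrinsic diameter of a compact minimal surface in $\R^3$ is less than half its boundary length. The intrinsic diameter is also bounded by a multiple of the boundary length; see Menne and Scharrer~\cite{MS}. To use a bound of this kind on $\Omega_R$ one must control the length of $\partial\Omega_R$ at the given radius, and the co-area formula does this only on average.

In Section~\ref{sec:vol} we show that the volume of a minimal submanifold of the unit ball is at least Gaussian in its inradius. This is a quantitative, local form of the theorem of Karp~\cite{Karp} that complete minimal submanifolds with at most Gaussian volume growth are unbounded. In Section~\ref{sec:len} we bound the length of every spherical section, by combining the Poincar\'e metric with the zero-counting method of Donnelly and Fefferman~\cite{DF}. Section~\ref{sec:ex} recalls the index estimates we need and constructs the examples. The main one is a quantitative form of Nadirashvili's construction~\cite{Nad}. It adds terms of high frequency to a spinor, an idea of Alarc\'on and Forstneri\v c~\cite{AF}, and it chooses them by a recursion of Rudin--Shapiro type~\cite{Rud}. The two theorems are proved in Section~\ref{sec:main}.

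\section{Volume growth of intrinsic balls in minimal submanifolds of a ball}\label{sec:vol}

Let $f\colon\Sigma\to\R^m$ be a proper minimal immersion of a connected $n$-manifold, with branch points allowed if $n=2$. Write $f^T=\frac12\nabla|f|^2$. Since $\Delta|f|^2=2n$, every compactly supported Lipschitz function $\phi$ satisfies
\begin{equation}\label{fv}
\int_\Sigma\left(n\phi+\langle\nabla\phi,f^T\rangle\right)=0.
\end{equation}
Branch points do not affect this identity, as one sees by writing it in conformal coordinates. We also use the intrinsic monotonicity formula, which goes back to Yau and holds for branched surfaces (see~\cite[Proposition 2.4 and Section 4]{MP}). It gives, for intrinsic balls,
\begin{equation}\label{yau}
\Vol B_\Sigma(p,r)\ge\omega_nr^n,
\end{equation}
where $\omega_n$ is the volume of the unit ball of $\R^n$.

\begin{proposition}[Gaussian volume estimate]\label{gauss}
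Let $\Omega$ be a component of $f^{-1}(\ov\B(1))$, let $p\in\Omega$, and put $L=d_\Omega(p,\partial\Omega)$. Then
\[
\Vol(\Omega)\ge\omega_nr^ne^{2n(L-r)^2}\qquad\text{for all }r\in(0,L).
\]
\end{proposition}

\begin{proof}
Given $\lambda>0$, consider the measure
\[
d\mu=e^{\lambda|f|^2}\left(n+2\lambda|f^T|^2\right)dV.
\]
Apply~\eqref{fv} to the function equal to $e^\lambda-e^{\lambda|f|^2}$ on $\Omega$ and to zero elsewhere. This gives
\begin{equation}\label{mass}
\mu(\Omega)=ne^\lambda\Vol(\Omega).
\end{equation}

Let $\rho=d_\Sigma(p,\cdot)$ and $F(t)=\mu(B_\Sigma(p,t))$, and note that $B_\Sigma(p,L)\subset\Omega$. For $0<t<t+\delta\le L$, let $\phi$ equal $1$ where $\rho\le t$, equal $0$ where $\rho\ge t+\delta$, and be affine in $\rho$ in between. We apply~\eqref{fv} to $\phi e^{\lambda|f|^2}$ and use $n+2\lambda|f^T|^2\ge\sqrt{8n\lambda}\,|f^T|$:
\[
F(t)\le\int\phi\,d\mu=-\int e^{\lambda|f|^2}\langle\nabla\phi,f^T\rangle
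\le\frac1\delta\int_{\{t<\rho<t+\delta\}}e^{\lambda|f|^2}|f^T|
\le\frac{F(t+\delta)-F(t)}{\delta\sqrt{8n\lambda}}.
\]
Iterating with $\delta=(L-r)/k$ and letting $k\to\infty$, we get $F(L)\ge e^{\sqrt{8n\lambda}(L-r)}F(r)$. By~\eqref{yau}, $F(r)\ge n\omega_nr^n$. Hence~\eqref{mass} yields
\[
\Vol(\Omega)\ge\omega_nr^n\exp\left(\sqrt{8n\lambda}\,(L-r)-\lambda\right).
\]
Now take $\lambda=2n(L-r)^2$.
\end{proof}

\begin{definition}\label{ft}
A proper, connected, branched minimal surface $f\colon\Sigma\to\R^m$ has \emph{finite type} if both of the numbers
\[
S=\sup_{r>0}\frac{\Area f^{-1}(\ov\B(r))}{\pi r^2},\qquad
\beta=b_1(\Sigma):=\dim H_1(\Sigma;\mathbb Z_2)
\]
are finite. A complete, finitely branched minimal surface of finite total curvature has finite type. In that case $S$ is the sum of the multiplicities of the ends, by~\cite{JM} and the extrinsic monotonicity formula.
\end{definition}

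\begin{corollary}\label{inr}
Let $f$ have finite type and let $\Omega$ be a component of $f^{-1}(\ov\B(R))$. For $p\in\Omega$ and $0<r\le\sqrt S$,
\[
d_\Omega(p,\partial\Omega)\le\left(r+\tfrac12\sqrt{\log(S/r^2)}\right)R.
\]
\end{corollary}

\begin{proof}
Rescale so that $R=1$. If $L>r$, then Proposition~\ref{gauss} gives $\pi S\ge\pi r^2e^{4(L-r)^2}$.
\end{proof}

\begin{remark}\label{codim}
For large $S$, the choice $r=1/\sqrt{\log S}$ gives the bound $(\frac12\sqrt{\log S}+o(1))R$. If $m$ is unrestricted, this is exact up to the additive term $o(1)$. Indeed, for an integer $S$ put $H=\sum_{k\le S}1/k$ and
\[
f(z)=H^{-1/2}\left(z,z^2/\sqrt2,\dots,z^S/\sqrt S\right)\in\C^S.
\]
This curve has one end, of multiplicity $S$, and $f^{-1}(\ov\B(1))$ is the closed unit disk $\ov\D$. With $x=|z|^2\le 1$ and $y=S(1-x)$,
\[
H|f'|^2=\sum_{k\le S}kx^{k-1}=\frac{1-x^S(1+y)}{(1-x)^2}\ge\frac{1-(1+y)e^{-y}}{(1-x)^2}.
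\]
Using $\sqrt t\ge t$ on $[0,1]$ and $d|z|\ge dx/2$, we find that the distance from $0$ to $\partial\D$ is at least
\[
\frac1{2\sqrt H}\int_1^S\frac{1-(1+y)e^{-y}}y\,dy\ge\frac{\log S-1}{2\sqrt{1+\log S}}=\tfrac12\sqrt{\log S}-o(1).
\]
\end{remark}

\section{Length of spherical sections of branched minimal surfaces}\label{sec:len}

From now on, $C,C_0,C_1,\dots$ and $c$ are positive universal constants; $C$ and $c$ may change from line to line. We begin with a local estimate, which needs no lower bound on the gradient. Let $D(t)=\{z\in\C:|z|<t\}$ and $\sigma=1/100$.

\begin{lemma}\label{local}
Let $h\colon\D\to\R^m$ be a non-constant harmonic map with $|h|\le2$. Then $|h-h(0)|<1/2$ on $D(\sigma)$, and
\[
\int_{\{|h|=1\}\cap D(\sigma)}|\nabla h|\,|dz|\le C_1.
\]
\end{lemma}

\begin{proof}
The map $h$ is the Poisson integral of a function bounded by $2$. Hence $|h(z)-h(0)|\le4|z|/(1-|z|)$, which proves the first assertion.

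Write the Poisson kernel as
\[
\frac{1-zw}{(1-ze^{-it})(1-we^{it})},\qquad z=x+iy,\quad w=x-iy.
\]
For complex $x,y$ with $|x|+|y|<1/2$, this expression is holomorphic and bounded by $5$. So $u=|h|^2-1$ extends to a holomorphic function $U(x,y)$ on that region, with $|U|\le101$.

Let $\delta=\max_{\ov{D(\sigma)}}|\nabla h|>0$, attained at $z_0$. The function $\Delta u=2|\nabla h|^2$ is subharmonic, so its integral over $\{|z-z_0|<t\}$ is at least $2\pi t^2\delta^2$. Therefore the mean of $u$ on $\{|z-z_0|=\sigma\}$ exceeds $u(z_0)$ by at least $\sigma^2\delta^2/2$. In particular, there is a point $a=(a_1,a_2)\in\ov{D(2\sigma)}$ with
\begin{equation}\label{big}
|u(a)|\ge\sigma^2\delta^2/4.
\end{equation}

Put $s=3\sigma$. The square $[a_1-s,a_1+s]\times[a_2-s,a_2+s]$ contains $D(\sigma)$, and $U$ is defined on the polydisk of radius $3s$ about $a$. Let $N(y)$ be the number of zeros of $u(\cdot,y)$ in $[a_1-s,a_1+s]$. Jensen's formula gives
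\[
N(y)\le v(y):=\log\frac{101}{|U(a_1,y)|}.
\]
The function $v$ is non-negative and superharmonic on the complex disk $\{|y-a_2|<3s\}$. Every such function satisfies
\begin{equation}\label{riesz}
\int_{a_2-s}^{a_2+s}v(y)\,dy\le Cv(a_2).
\end{equation}
Indeed, by the Riesz decomposition it suffices to check this for positive harmonic functions and for the Green functions $G(\cdot,\zeta)$ of the disk. For the former, and for the latter when $|\zeta-a_2|\ge2s$, it follows from Harnack's inequality. When $|\zeta-a_2|<2s$, it follows from $G(a_2,\zeta)\ge\log\frac32$ and $G(y,\zeta)\le\log(6s/|y-\zeta|)$.

Thus $\int N(y)\,dy\le C\log(101/|u(a)|)$, and the same holds with $x$ and $y$ interchanged. The zero set of $u$ in the square is a finite union of analytic arcs and points, and its length is at most the sum of these two integrals. By~\eqref{big}, the integral in the statement is at most $C\delta\log(404/(\sigma^2\delta^2))$. This is bounded above independently of $\delta>0$.
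\end{proof}

In the rest of this section $f\colon\Sigma\to\R^m$ has finite type. We call $r>0$ \emph{regular} if $r^2$ is a regular value of $|f|^2$. The regular radii form an open set of full measure. For each of them, $f^{-1}(\ov\B(r))$ is a compact surface with smooth boundary.

\begin{lemma}\label{top}
If $r$ is regular, the first Betti numbers of the components of $W=f^{-1}(\ov\B(r))$ add up to at most $\beta$. In particular, each component has at most $\beta+1$ boundary curves.
\end{lemma}

\begin{proof}
By the maximum principle for $|f|^2$, no component of $\Sigma\setminus\operatorname{Int}W$ is compact. By excision, $H_2(\Sigma,W;\mathbb Z_2)=0$, so $H_1(W;\mathbb Z_2)$ injects into $H_1(\Sigma;\mathbb Z_2)$. Finally, a compact connected surface with $b\geq1$ boundary curves has first Betti number at least $b-1$.
\end{proof}

Fix a regular $r\in(7/4,2)$, and let $M$ be the interior of a component of $f^{-1}(\ov\B(r))$. As $M$ carries a bounded non-constant harmonic function, its universal cover is conformally $\D$. So $M$, orientable or not, has a complete conformal metric of curvature $-1$. We mark quantities in this metric with the subscript $P$.

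\begin{lemma}\label{hyp}
$\Area_P(M\cap\{|f|\le3/2\})\le2\pi b_1(M)+64\Area(M)$.
\end{lemma}

\begin{proof}
There are no cusps, because $M$ is the interior of a compact smooth domain of $\Sigma$. If $M$ is not a disk, its convex core $\mathcal K$ has hyperbolic area $-2\pi\chi(M)\le2\pi b_1(M)$. The complement of $\mathcal K$ consists of funnels with metric $dt^2+\cosh^2t\,d\theta^2$, $t>0$, and on these we set $Y=\tanh(t)\,\partial_t$. If $M$ is a disk, we put $\mathcal K=\varnothing$ and $Y=\tanh(t/2)\,\partial_t$ in geodesic polar coordinates.

In both cases $|Y|_P\le1$ and $\operatorname{div}_PY=1$ on $M\setminus\mathcal K$, and $Y=0$ on $\partial\mathcal K$. For a compactly supported Lipschitz function $\phi$ we obtain
\[
\int_{M\setminus\mathcal K}\phi^2\,dA_P=-2\int_{M\setminus\mathcal K}\phi\,d\phi(Y)\,dA_P,
\qquad\text{and hence}\qquad
\int_{M\setminus\mathcal K}\phi^2\,dA_P\le4\int_M|\nabla\phi|_P^2\,dA_P.
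\]
Take $\phi=\min\{1,(7-4|f|)_+\}$, which equals $1$ where $|f|\le3/2$. The Dirichlet integral is conformally invariant, and $|\nabla\phi|\le4$ in the metric induced by $f$. So the right-hand side is at most $64\Area(M)$.
\end{proof}

\begin{proposition}\label{length}
For every $R>0$, \ $\Length f^{-1}(\partial\B(R))\le C(S+\beta)R$.
\end{proposition}

\begin{proof}
Rescale so that $R=1$, and take $r$ and $M$ as above. Let $\Pi\colon\D\to M$ be the universal cover, with deck group $\Gamma$ and a Borel fundamental domain $\mathcal F$. Let $\ell$ be the length measure on $\{|f\circ\Pi|=1\}$ in the metric induced by $f\circ\Pi$. Denote by $\tau$ and $a_0$ the hyperbolic radius and area of $D(\sigma)$. Then
\begin{equation}\label{unfold}
a_0\,\ell(\mathcal F)=\int_{\mathcal F}\ell(B_P(z,\tau))\,dA_P(z).
\end{equation}
Indeed, the set $\{(w,z):d_P(w,z)<\tau\}$ and the measure $\ell\times A_P$ are invariant under the diagonal action of $\Gamma$. The two sides of~\eqref{unfold} are the measures of the parts of this set in the fundamental domains $\mathcal F\times\D$ and $\D\times\mathcal F$.

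Apply Lemma~\ref{local} to $f\circ\Pi$ composed with an automorphism of $\D$ taking $0$ to $z$. It shows that the integrand in~\eqref{unfold} is at most $C_1$, and vanishes unless $|f(\Pi(z))|<3/2$. By Lemma~\ref{hyp},
\[
a_0\Length(M\cap\{|f|=1\})\le C_1\left(2\pi b_1(M)+64\Area(M)\right).
\]
Now sum over the components $M$. The Betti numbers add up to at most $\beta$ by Lemma~\ref{top}, and the areas to at most $4\pi S$.
\end{proof}

\section{Index of branched minimal surfaces in $\R^3$ and examples}\label{sec:ex}

Let $f\in\cM(I,B)$ have $e$ ends. We use inequality (3.1) of~\cite{MP}, which is attributed there to Chodosh and Maximo~\cite{CM} and Karpukhin~\cite{Kar}:
\[
3I\ge\begin{cases}
2g+2(S+e)-2B-5&\text{if $\Sigma$ is orientable of genus $g$,}\\
\widetilde g+2(S+e)-2B-4&\text{if $\Sigma$ is non-orientable, with oriented cover of genus $\widetilde g$.}
\end{cases}
\]
In the first case $\beta=2g+e-1$, and in the second $\beta=\widetilde g+e$. Since $e\ge1$, both cases give
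\begin{equation}\label{index}
2S+\beta\le2\Lambda.
\end{equation}

The unbranched examples below come from the spinor form of the Weierstrass representation. Define a symmetric bilinear map $Q\colon\C^2\times\C^2\to\C^3$ by
\[
Q((u_1,v_1),(u_2,v_2))=(u_1u_2-v_1v_2,\ i(u_1u_2+v_1v_2),\ u_1v_2+u_2v_1).
\]
If $s=(u,v)$ is a pair of coprime polynomials of degree at most $d$, with $d\geq1$, then
\begin{equation}\label{spin}
f(z)=\Re\int_{p_0}^zQ(s,s)\,d\zeta
\end{equation}
is a complete minimal immersion of $\C$ with length element $|s|^2|dz|$. Its Gauss map has degree at most $d$. A genus zero surface whose Gauss map has degree $k\geq1$ has index at most $2k-1$ \cite{EK,MR}. Hence
\begin{equation}\label{EK}
f\in\cM(2d-1,0).
\end{equation}
Coprime pairs are dense among pairs of polynomials of degree at most $d$, with real or with complex coefficients. We will use this to remove branch points.

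\begin{proposition}\label{exin}
Let $K=10^4$. There is a universal $C_0$ such that, for each integer $N\ge1$, some $f\colon\C\to\R^3$ in $\cM(4K^N,0)$ with $f(0)=\vec0$ satisfies
\[
d_{\Omega_{C_0}}(0,\partial\Omega_{C_0})\ge\sqrt N/1250.
\]
\end{proposition}

\begin{proof}
Let $\T=\partial\D$, and let $\|\cdot\|$ be the supremum norm on $\T$. We say that a Laurent polynomial $P$, possibly vector-valued, has \emph{order} at most $d$ if its exponents lie in $[-d,d]$. In that case Bernstein's inequality gives $\|P'\|\le d\|P\|$. For scalar $P$ put $P^*(z)=\ov{P(1/\bar z)}$, so that $P^*=\ov P$ on $\T$. For a pair $\eta=(u,v)$ put $\eta^\perp=(-v^*,u^*)$.

Set $\ve=N^{-1/2}$ and $n_k=K^k$. For $1\le j\le k\le N$ define
\[
m_{jk}=n_j+n_k+1,\qquad c_{jk}=(2-\delta_{jk})\sqrt{n_jn_k},\qquad
w_k=\ve\sum_{j\le k}\frac{c_{jk}}{m_{jk}}z^{m_{jk}},
\]
where $\delta_{jk}$ is the Kronecker symbol. We have $c_{jk}/m_{jk}\le2K^{-(k-j)/2}$ and $c_{kk}/m_{kk}\le1/2$, so $\|w_k\|\le\ve$. Define recursively
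\[
\eta_1=(1,0),\qquad\eta_{k+1}=\eta_k+w_k^*\eta_k^\perp.
\]
Since $w_k^*$ has order at most $3n_k$, the order of $\eta_k$ is at most $d_k:=4n_k/K$. On $\T$ the vectors $\eta_k$ and $\eta_k^\perp$ are Hermitian orthogonal and of equal length, so $|\eta_{k+1}|^2=(1+|w_k|^2)|\eta_k|^2$. As $N\ve^2=1$, we obtain
\begin{equation}\label{eta}
1\le|\eta_k|\le2\ \text{ on }\T,\qquad\|\eta_{k+1}-\eta_k\|\le2\ve,\qquad
\|\eta_k'\|\le\sum_{j<k}2\ve d_{j+1}\le\ve n_k.
\end{equation}
Finally, let
\[
s=\sum_{k=1}^Ns_k,\qquad s_k=\sqrt{\ve n_k}\,z^{n_k}\eta_k.
\]
Each $s_k$ is a polynomial with exponents in $[n_k/2,2n_k]$. Define $f$ by~\eqref{spin} with $p_0=0$.

\begin{claim}\label{bdd}
$|f|<C_0$ on $\ov\D$, for a universal constant $C_0$.
\end{claim}

\begin{proof}
For $j\le k$, the Laurent polynomial $q_{jk}=Q(\eta_j,\eta_k)$ has order at most $2d_k$, and
\[
Q(s,s)=\ve\sum_{j\le k}c_{jk}z^{m_{jk}-1}q_{jk}.
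\]
By~\eqref{eta}, $\|q_{jk}'\|\le C\ve n_k$ and $\|q_{jk}-q_{kk}\|\le C\ve(k-j)$. Write $m=m_{jk}$. The polynomial $\zeta^mq_{jk}'(\zeta)$ has no exponents below $n_k/2$, so the maximum principle bounds it by $C\ve n_k|\zeta|^{n_k/2}$ on $\ov\D$. Its integral along any radius is therefore at most $C\ve$. Integrating by parts, we get for $z\in\T$
\[
\left|\int_0^z\zeta^{m-1}q_{jk}\,d\zeta-\frac{z^m}mq_{kk}(z)\right|\le\frac{C\ve(1+k-j)}m.
\]
Multiply by $\ve c_{jk}$ and sum over $j\le k\le N$. This gives
\begin{equation}\label{approx}
\Big\|f-\sum_k\Re(w_kq_{kk})\Big\|\le CN\ve^2\sum_{l\ge0}(1+l)K^{-l/2}\le C.
\end{equation}

The sum on the left almost telescopes. Consider the real quadratic map
\[
\nu\colon\C^2\to\R^3,\qquad\nu(u,v)=\left(\Re(u\bar v),\ -\Im(u\bar v),\ \tfrac12(|v|^2-|u|^2)\right),
\]
which satisfies $|\nu(\eta)|=|\eta|^2/2$. For $\eta=(u,v)$ and $w\in\C$, direct expansion gives
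\[
\nu(u-\bar w\bar v,\ v+\bar w\bar u)=(1-|w|^2)\nu(\eta)+\Re(wQ(\eta,\eta)).
\]
Hence, on $\T$,
\[
\sum_k\Re(w_kq_{kk})=\nu(\eta_{N+1})-\nu(\eta_1)+\sum_k|w_k|^2\nu(\eta_k).
\]
By~\eqref{eta}, this has length at most $4+2N\ve^2=6$. The claim follows from~\eqref{approx} and the maximum principle.
\end{proof}

\begin{claim}\label{ann}
On the annulus $A_k=\{e^{-2/n_k}\le|z|\le e^{-1/n_k}\}$ we have $|s|>\frac1{25}\sqrt{\ve n_k}$.
\end{claim}

\begin{proof}
By Bernstein's inequality and the maximum principle, $|z\eta_k'(z)|\le2d_k|z|^{-d_k}$ for $0<|z|\le1$. Integrating radially, we get for $z\in A_k$
\[
|\eta_k(z)-\eta_k(z/|z|)|\le2(|z|^{-d_k}-1)\le2(e^{8/K}-1)<\tfrac12.
\]
Thus $|s_k|\ge\frac12e^{-2}\sqrt{\ve n_k}>0.067\sqrt{\ve n_k}$ on $A_k$. The maximum principle also gives $|s_j|\le2\sqrt{\ve n_j}\,|z|^{n_j/2}$ on $\ov\D$. So on $A_k$,
\[
\sum_{j\ne k}|s_j|\le2\sqrt{\ve n_k}\sum_{l\ge1}\left(K^{-l/2}+K^{l/2}e^{-K^l/2}\right)<0.021\sqrt{\ve n_k}.\qedhere
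\]
\end{proof}

Both claims are strict inequalities on compact sets. They therefore persist when $s$ is replaced by a nearby coprime pair of degree at most $2K^N$. After this change, $f\in\cM(4K^N,0)$ by~\eqref{EK}.

By Claim~\ref{bdd}, $\ov\D$ lies in the interior of $\Omega_{C_0}$. So any path from $0$ to $\partial\Omega_{C_0}$ crosses the $N$ disjoint annuli $A_k$. The Euclidean width of $A_k$ is at least $1/(2n_k)$. By Claim~\ref{ann}, each crossing has induced length at least $\ve/1250$, and $N\ve=\sqrt N$.
\end{proof}

\begin{proposition}\label{exdiam}
The following examples exist.
\begin{enumerate}
\item For each $B\ge0$, there are $f\in\cM(0,B)$ and $p,q\in\Omega_1$ with $d_\Sigma(p,q)\ge2(B+1)$.
\item For each $\kappa<\pi$ and all sufficiently large $I$, there are $f\in\cM(I,0)$, $R>0$ and $p,q\in\Omega_R$ with $d_\Sigma(p,q)\ge\kappa IR$.
\end{enumerate}
\end{proposition}

\begin{proof}
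For item 1, let $T$ be the Chebyshev polynomial of degree $B+1$ and let $f=(T,0)\colon\C\to\C\times\R$. This is a flat surface with index zero and total branching order $B$. Take $p_0$ to be a zero of $T$, so that $[-1,1]\subset\Omega_1$. All zeros of $T'$ are real, so $|T'(x+iy)|\ge|T'(x)|$. Hence $d_\Sigma(-1,1)\ge\int_{-1}^1|T'|\,dx=2(B+1)$.

For item 2, fix $\psi\in C_c^\infty(0,\pi)$ with $0\le\psi\le1$ and $\int\psi^2>\kappa$. Let $\alpha$ be the smooth $2\pi$-periodic function equal to $\psi/\sqrt{\sin\theta}$ on $(0,\pi)$ and to zero on $[-\pi,0]$. Its partial Fourier sum $\alpha_k$ of order $\lfloor\sqrt k\rfloor$ satisfies $\sup|\alpha-\alpha_k|=O(k^{-2})$. The formula
\[
P(\cos\theta)=\alpha_k(\theta)e^{ik\theta}+\alpha_k(-\theta)e^{-ik\theta}
\]
defines a polynomial $P$ of degree at most $k+\sqrt k$, and
\begin{equation}\label{P}
P(\cos\theta)=\alpha(\theta)e^{ik\theta}+O(k^{-2})\qquad\text{for }0\le\theta\le\pi.
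\end{equation}
Write $P=u+iv$, where $u$ and $v$ have real coefficients. After a perturbation that preserves~\eqref{P}, we may assume that $u$ and $v$ are coprime. Define $f$ by~\eqref{spin} with $s=(u,v)$ and $p_0=1$.

On the real axis, $f$ is the plane curve $\int_1^xP^2\,dt$ in the $(x_1,x_3)$-plane. By~\eqref{P} and two integrations by parts,
\[
|f(\cos\theta)|=\left|\int_0^\theta\psi(t)^2e^{2ikt}\,dt\right|+O(k^{-2})\le\frac1{2k}+O(k^{-2}).
\]
Let $R=\max_{[-1,1]}|f|$. Then $[-1,1]\subset\Omega_R$, and this segment has induced length $\int\psi^2+O(k^{-2})$.

The real axis is a geodesic, since it is the fixed set of the isometry $z\mapsto\bar z$. It is minimizing, since the surface is complete, simply connected and non-positively curved. Therefore
\[
d_\Sigma(-1,1)/R\ge(2k-O(1))\int\psi^2.
\]
Given $I$, take the largest $k$ with $2(k+\sqrt k)\le I$. Then $f\in\cM(I,0)$ by~\eqref{EK}, and $2k=I-O(\sqrt I)$. This proves item 2.
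\end{proof}

\section{Scale invariant chord-arc estimates of optimal order}\label{sec:main}

\begin{theorem}\label{main}
Let $f\in\cM(I,B)$ with $f(p_0)=\vec0$, and let $\Lambda=\frac12(3I+2B+3)$. For all $R>0$ and $p,q\in\Omega_R$, the following hold, with $C$ universal.
\begin{enumerate}
\item $d_{\Omega_R}(p,\partial\Omega_R)\le\left(1+\frac12\sqrt{\log\Lambda}\right)R$.
\item $d_{\Omega_R}(p,q)\le C\Lambda R$ \ and \ $\Length(\partial\Omega_R)\le C\Lambda R$.
\item $d_{\Omega_{\sqrt2R}}(p,q)\le6(\Lambda+1)R$.
\end{enumerate}
More generally, these estimates hold for every surface of finite type in $\R^m$, with $\Lambda$ replaced by $S+\beta/2$.
\end{theorem}

\begin{proof}
By~\eqref{index} it suffices to prove the last assertion, so we take $\Lambda=S+\beta/2$. We rescale so that $R=1$. Item 1 is Corollary~\ref{inr} with $r=1$, and the length bound in item 2 is Proposition~\ref{length}. The remaining estimates rest on the next claim, which refines~\cite[Claim 4.4]{MP}.

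\begin{claim}\label{gap}
If $r$ is regular and $p,q\in\Omega_r$, then
\[
d_{\Omega_r}(p,q)\le\tfrac12\Length(\partial\Omega_r)+2r\sqrt{S(\beta+2)}.
\]
\end{claim}

\begin{proof}
Let $\rho=d_{\Omega_r}(p,\cdot)$. It maps each boundary curve onto a compact interval of length at most half that of the curve. By Lemma~\ref{top}, $(0,\rho(q))\setminus\rho(\partial\Omega_r)$ is a disjoint union of at most $\beta+2$ open intervals $J_i$. Moreover,
\[
\rho(q)\le\tfrac12\Length(\partial\Omega_r)+\sum_i|J_i|.
\]
Choose $x_i\in\Omega_r$ such that $\rho(x_i)$ is the midpoint of $J_i$. The open $d_{\Omega_r}$-ball of radius $|J_i|/2$ about $x_i$ lies in $\rho^{-1}(J_i)$. So these balls are pairwise disjoint and miss $\partial\Omega_r$, and they are intrinsic balls of $\Sigma$. By~\eqref{yau},
\[
\frac\pi4\sum_i|J_i|^2\le\Area(\Omega_r)\le\pi Sr^2.
\]
The Cauchy--Schwarz inequality now gives $\sum_i|J_i|\le2r\sqrt{S(\beta+2)}$.
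\end{proof}

We can now finish item 2. Take regular radii $r_j\searrow1$. By Claim~\ref{gap} and Proposition~\ref{length}, the points $p,q\in\Omega_1$ are joined in $\Omega_{r_j}$ by a path of length at most $C\Lambda r_j$. Since $f$ is proper, a subsequence of these paths converges to a path from $p$ to $q$ in $f^{-1}(\ov\B(1))$ of length at most $C\Lambda$. The limit path is connected, so it lies in $\Omega_1$.

\begin{claim}\label{slice}
There is a regular $r\in(1,\sqrt2)$ with $\Length f^{-1}(\partial\B(r))\le2\sqrt2\,\pi S$.
\end{claim}

\begin{proof}
Let $a(r)=\Area f^{-1}(\ov\B(r))$ and $l(r)=\Length f^{-1}(\partial\B(r))$. At a regular radius, the Cauchy--Schwarz inequality, the divergence theorem and the co-area formula give
\[
l(r)^2\le\int_{\{|f|=r\}}\big|\nabla|f|\big|\int_{\{|f|=r\}}\big|\nabla|f|\big|^{-1}=\frac{2a(r)}r\,a'(r).
\]
If the claim failed, then $(a^2)'>8\pi^2S^2r$ almost everywhere in $(1,\sqrt2)$. As $a$ is non-decreasing, this would give $a(\sqrt2)>2\pi S$, contrary to the definition of $S$.
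\end{proof}

Apply Claim~\ref{gap} at the radius given by Claim~\ref{slice}. For $p,q\in\Omega_1$ we obtain
\[
d_{\Omega_{\sqrt2}}(p,q)\le\sqrt2\,\pi S+2\sqrt{2S(\beta+2)}
\le\left(\frac\pi{\sqrt2}+\frac13\right)2S+3(\beta+2)\le3(2S+\beta+2).
\]
The last expression equals $6(\Lambda+1)$, which proves item 3.
\end{proof}

The explicit constants in items 1 and 3 are smaller than those in~\eqref{old} whenever $\Lambda\ge3$, that is, for all $(I,B)$ other than $(0,0)$ and $(0,1)$.

To state the optimality of Theorem~\ref{main}, let $\mathcal L(I,B)$ and $\mathcal D(I,B)$ be the suprema of $d_{\Omega_R}(p,\partial\Omega_R)/R$ and $d_{\Omega_R}(p,q)/R$, respectively. They are taken over all pointed $f\in\cM(I,B)$, all $R>0$ and all $p,q\in\Omega_R$.

\begin{theorem}\label{sharp}
There are universal constants $c,C>0$ such that, for all $I,B\ge0$,
\[
c\sqrt{\log(I+2)}\le\mathcal L(I,B)\le1+\tfrac12\sqrt{\log\Lambda},\qquad
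c\Lambda\le\mathcal D(I,B)\le C\Lambda.
\]
The lower bound for $\mathcal D(I,B)$ remains true if $d_{\Omega_R}$ is replaced by $d_\Sigma$.
\end{theorem}

\begin{proof}
The upper bounds are contained in Theorem~\ref{main}. For $I\ge4K$, the lower bound for $\mathcal L$ follows from Proposition~\ref{exin} with $N=\lfloor\log_K(I/4)\rfloor$. For smaller $I$ it suffices to note that a plane gives $\mathcal L\ge1$.

By Proposition~\ref{exdiam}, $\mathcal D(I,B)\ge2(B+1)$ for all $I$ and $B$, and $\mathcal D(I,B)\ge3I$ once $I$ exceeds a universal constant. Both bounds were proved for $d_\Sigma$, and together they give $\mathcal D(I,B)\ge c\Lambda$.
\end{proof}

\begin{remark}
Theorem~\ref{sharp} determines the order of $\mathcal D(I,B)$ for all $I$ and $B$. It determines that of $\mathcal L(I,B)$ whenever $B$ is bounded by a fixed power of $I+2$. We do not know whether $\mathcal L(I,B)$ is unbounded in $B$ for fixed $I$, nor whether the coefficient $\frac12$, which is optimal in unrestricted codimension by Remark~\ref{codim}, is optimal in $\R^3$.
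\end{remark}

\begin{thebibliography}{99}
\bibitem{AF} A. Alarc\'on and F. Forstneri\v c, The Calabi--Yau problem, null curves, and Bryant surfaces, \emph{Math. Ann.} 363 (2015).
\bibitem{CM} O. Chodosh and D. Maximo, On the topology and index of minimal surfaces II, \emph{J. Differential Geom.} 123 (2023).
\bibitem{DF} H. Donnelly and C. Fefferman, Nodal sets of eigenfunctions on Riemannian manifolds, \emph{Invent. Math.} 93 (1988).
\bibitem{EK} N. Ejiri and M. Kotani, Index and flat ends of minimal surfaces, \emph{Tokyo J. Math.} 16 (1993).
\bibitem{FC} D. Fischer-Colbrie, On complete minimal surfaces with finite Morse index in three-manifolds, \emph{Invent. Math.} 82 (1985).
\bibitem{FS} E. Florit-Simon, Equivalence of intrinsic and extrinsic area bounds for minimal surfaces, arXiv:2605.06468.
\bibitem{JM} L. Jorge and W. H. Meeks III, The topology of complete minimal surfaces of finite total Gaussian curvature, \emph{Topology} 22 (1983).
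\bibitem{Karp} L. Karp, Differential inequalities on complete Riemannian manifolds and applications, \emph{Math. Ann.} 272 (1985).
\bibitem{Kar} M. Karpukhin, On the Yang--Yau inequality for the first Laplace eigenvalue, \emph{Geom. Funct. Anal.} 29 (2019).
\bibitem{MP} W. H. Meeks III and J. P\'erez, Geometry of branched minimal surfaces of finite index, \emph{Adv. Nonlinear Stud.} 24 (2024); arXiv:2211.03529.
\bibitem{MS} U. Menne and C. Scharrer, A priori bounds for geodesic diameter, Part III.
\bibitem{Miu} T. Miura, Topping's diameter conjecture for immersed surfaces, arXiv:2611.01589.
\bibitem{MR} S. Montiel and A. Ros, Schr\"odinger operators associated to a holomorphic map, \emph{Lecture Notes in Math.} 1481, Springer, 1991.
\bibitem{Nad} N. Nadirashvili, Hadamard's and Calabi--Yau's conjectures on negatively curved and minimal surfaces, \emph{Invent. Math.} 126 (1996).
\bibitem{Ros} A. Ros, One-sided complete stable minimal surfaces, \emph{J. Differential Geom.} 74 (2006).
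\bibitem{Rud} W. Rudin, Some theorems on Fourier coefficients, \emph{Proc. Amer. Math. Soc.} 10 (1959).
\bibitem{Top} P. M. Topping, Sharp diameter estimates via integral geometry, arXiv:2610.34367.
\end{thebibliography}

\end{document}
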